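\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\newtheorem{tw}{Theorem}[section]
\newtheorem{lm}[tw]{Lemma}
\newtheorem{wn}[tw]{Corollary}
\newtheorem{pr}[tw]{Proposition}
\theoremstyle{definition}
\newtheorem{uw}[tw]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\vep}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Non-reversibility and return times for special flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an isomorphism between a special flow and its inverse
asymptotically interchanges the forward and the backward ergodic sums of the
roof function, along any rigidity sequence of the base for which these sums
are tight after centring. The proof is elementary and uses no joinings. It
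yields the non-reversibility criterion of Fr\k{a}czek, Ku\l aga and
Lema\'nczyk without their $L^2$ hypotheses. It also gives a short proof of
their theorem that von Neumann flows are not isomorphic to their inverses,
valid for every irrational rotation instead of almost every one.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A measure-preserving flow $(T_t)_{t\in\R}$ on a standard probability space is
\emph{isomorphic to its inverse} when some automorphism $S$ satisfies
\begin{equation}\label{eq:rev}
T_t\circ S=S\circ T_{-t}\quad\text{a.e., for every }t\in\R,
\end{equation}
and it is \emph{reversible} when such an $S$ can be found with $S^2=Id$.
Spectral invariants cannot rule out \eqref{eq:rev}. Ryzhikov \cite{Ry}
discovered, for automorphisms, that limits of triple correlations can.
Fr\k{a}czek, Ku\l aga and Lema\'nczyk \cite{FKL} developed this idea into a
method for special flows $T^f$. Their main result consists of a criterion and
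its principal application.\footnote{Statements of \cite{FKL} are numbered as
in the arXiv version.}

\vspace{1ex}
\noindent\textbf{A) The criterion} \cite[Propositions 3.7 and 3.9]{FKL}. If
$T^f$ is isomorphic to its inverse, then the joint limit distributions of the
centred ergodic sums of $f$, taken along finite sums of rigidity sequences of
$T$, are invariant under an explicit linear involution.

\vspace{1ex}
\noindent\textbf{B) Von Neumann flows} \cite[Theorem 4.6]{FKL}. For almost
every rotation $T$ of the circle and every piecewise absolutely continuous
roof $f$ with non-zero sum of jumps, $T^f$ is not isomorphic to its inverse.

\vspace{1ex}
The proof of A) in \cite{FKL} expands a multiple correlation of the flow into
a series indexed by $\Z^d$, bounds its tails by an $L^2$ estimate from
\cite{FL04}, finds the limit of each term, and applies uniqueness of the
ergodic decomposition to the limit joining. To obtain B), the limit
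distribution is then split into $2^K$ pieces, where $K$ is the number of
discontinuities. Berk and Fr\k{a}czek \cite{BF} carried this scheme over to
interval exchanges. They reduced the final test to an asymmetry of
$f^{(q_n)}\circ T^{q_n}-f^{(q_n)}$, where $f^{(q)}$ is the ergodic sum of
length $q$. Berk, Fr\k{a}czek and de la Rue \cite{BFR} deduced disjointness
from limit joinings of the same kind.

We compare functions instead of their limit distributions. Along a rigidity
sequence, the orbit of a point $z$ comes back close to $z$ at the times
$f^{(q_n)}(z)$ and $f^{(-q_n)}(z)$. By \eqref{eq:rev}, the orbit of $Sz$ then
comes back both at time $f^{(q_n)}(Sz)$ and at time $-f^{(-q_n)}(z)$. As there
are no periodic orbits, two such return times that stay a bounded distance
apart must merge. Thus
\begin{equation}\label{eq:key}
f^{(q_n)}\circ S+f^{(-q_n)}\to0\quad\text{in measure}.
\end{equation}

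In Section~\ref{sec:special} we say precisely in what sense orbits come back.
In Section~\ref{sec:return} we prove \eqref{eq:key} (Theorem~\ref{tw:key}) and
deduce A) under weaker hypotheses (Theorem~\ref{tw:fs}).

In Section~\ref{sec:vn} we prove B) for \emph{every} irrational rotation
(Theorem~\ref{tw:vn}); to our knowledge this extension is new. Along an orbit
of a von Neumann flow, $f^{(q_n)}$ drifts in a fixed direction between rare
jumps, whereas \eqref{eq:key} would make it look the same in both directions
of time. The whole proof consists of Lemma~\ref{lm:return},
Theorem~\ref{tw:key} with its corollary, Lemma~\ref{lm:drift} and the
Denjoy--Koksma inequality.

Section~\ref{sec:join} is not needed for A) or B). There we recover the two
statements about joinings from which A) was originally assembled. We do not
revisit the other examples of \cite{FKL} or its topological results.

Several ingredients are old. The sums $f^{(q_n)}$ serve as return times in the
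proofs of absence of mixing by Kochergin \cite{Ko} and Katok \cite{Ka}. The
principle that an isomorphism respects the time lag between nearby orbits goes
back to Ratner \cite{Ra}. The drift produced by a non-zero sum of jumps
underlies von Neumann's examples \cite{vN} and the proof of a Ratner-type
property in \cite{FL06}. Kanigowski and Solomko \cite{KS}, and then Dong and
Kanigowski \cite{DK}, played the drift against the jumps to distinguish von
Neumann flows with one discontinuity over arbitrary irrational rotations.
Their invariant is the absolute value of the jump, so it does not separate a
flow from its inverse.

\section{Special flows}\label{sec:special}
Throughout, $T$ is an ergodic automorphism of a non-atomic standard
probability space $(X,\mu)$ and $f:X\to(0,\infty)$ is an integrable Borel
function. Multiplying $f$ by a constant only rescales time, so we normalize
$\int f\,d\mu=1$ and put $f_0=f-1$. The ergodic sums of a function $h$ are
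defined by $h^{(0)}=0$ and $h^{(k+1)}=h^{(k)}+h\circ T^k$ for $k\in\Z$. They
satisfy $h^{(k+q)}=h^{(k)}+h^{(q)}\circ T^k$, whence
\begin{equation}\label{eq:cocycle}
h^{(-q)}=-h^{(q)}\circ T^{-q},\qquad
h^{(q)}\circ T^k-h^{(q)}=h^{(k)}\circ T^q-h^{(k)}.
\end{equation}
After removing an invariant null set, $T$ has no periodic points and
$f^{(k)}/k\to1$ everywhere as $|k|\to\infty$.

Let $X^f=\{(x,r):0\le r<f(x)\}$, and let $\mu^f$ be the restriction to $X^f$
of the product of $\mu$ and Lebesgue measure. The \emph{special flow} $T^f$
preserves $\mu^f$ and sends $z=(x,r)$ to
\begin{equation}\label{eq:flow}
T^f_tz=(T^Nx,\,r+t-f^{(N)}(x)),\quad\text{where }
f^{(N)}(x)\le r+t<f^{(N+1)}(x).
\end{equation}
It has no periodic points, and the integer $N=N(z,t)$ satisfies
\begin{equation}\label{eq:N}
N(z,t)/t\to1\quad\text{as }|t|\to\infty.
\end{equation}

We regard functions on $X$ also as functions on $X^f$ that do not depend on
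$r$. A sequence of functions $(h_n)$ is \emph{tight} if the measure of
$\{|h_n|>M\}$ tends to zero as $M\to\infty$, uniformly in $n$. Since $\mu^f$
projects to the measure $f\,d\mu$, which is equivalent to $\mu$, tightness and
convergence in measure mean the same on $X$ and on $X^f$.

A sequence of integers $(q_n)$ is a \emph{rigidity sequence} if
$\mu(T^{-q_n}A\triangle A)\to0$ for all Borel sets $A$. Sums and negatives of
rigidity sequences are rigidity sequences.

\begin{lm}\label{lm:return}
If $(q_n)$ is a rigidity sequence and $g:X^f\to\R$ is bounded and Borel, then
\[
\int_{X^f}\big|g\big(T^f_{f^{(q_n)}(z)}z\big)-g(z)\big|\,d\mu^f(z)\to0 .
\]
\end{lm}

\begin{proof}
Put $U_n(x,r)=(T^{q_n}x,r)$. Then $\|h\circ U_n-h\|_1\to0$ for every
$h\in L^1(X\times\R)$, because this holds for indicators of rectangles of
finite measure and the maps $U_n$ preserve the measure. If $z$ and $U_nz$ both
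lie in $X^f$, then $T^f_{f^{(q_n)}(z)}z=U_nz$ by \eqref{eq:flow}. Extending
$g$ by zero, we therefore bound the integral by
\[
\|g\circ U_n-g\|_1+\sup|g|\cdot\|\chi_{X^f}\circ U_n-\chi_{X^f}\|_1\to0.\qedhere
\]
\end{proof}

\section{Return times and non-reversibility}\label{sec:return}

\subsection{Basic criterion}

\begin{tw}\label{tw:key}
Let $(q_n)$ be a rigidity sequence such that $(f^{(q_n)}-c_n)$ is tight for
some real numbers $c_n$. If $S$ is an isomorphism between $T^f$ and its
inverse, then
\[
u_n:=f^{(q_n)}\circ S+f^{(-q_n)}\to0\quad\text{in measure on }X^f.
\]
\end{tw}

\begin{proof}
Write $u_n=a_n-b_n$, where $a_n=f^{(q_n)}\circ S$ and
$b_n=-f^{(-q_n)}=f^{(q_n)}\circ T^{-q_n}$. Both $(a_n-c_n)$ and $(b_n-c_n)$
are tight, so $(u_n)$ is tight.

We use the standard coding of orbits by paths. The shifts
$\tau_s\omega=\omega(\cdot+s)$ act jointly continuously on
$E=L^1(\R,e^{-|t|}dt)$, since they are strongly continuous and
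$\|\tau_s\|\le e^{|s|}$. Fix a Borel injection $g:X^f\to[0,1]$ and put
\[
\omega_z(t)=g(T^f_tSz),\qquad \omega'_z(t)=g(ST^f_{-t}z).
\]
The function $\omega_z$ is injective, as $T^f$ has no periodic points. By
\eqref{eq:rev} and Fubini's theorem, $\omega_z=\omega'_z$ in $E$ for a.e.\ $z$.

Fix $t$. Apply Lemma~\ref{lm:return} to $g\circ T^f_t$ and $(q_n)$,
substituting $Sz$ for $z$, and then to $g\circ S\circ T^f_{-t}$ and $(-q_n)$.
This gives
\[
\int|\omega_z(t+a_n(z))-\omega_z(t)|\,d\mu^f(z)\to0,\quad
\int|\omega'_z(t+b_n(z))-\omega'_z(t)|\,d\mu^f(z)\to0.
\]
Integrate against $e^{-|t|}dt$ and use dominated convergence. It follows that
every subsequence has a further subsequence along which, for a.e.\ $z$,
\[
\tau_{a_n(z)}\omega_z\to\omega_z\quad\text{and}\quad
\tau_{b_n(z)}\omega_z\to\omega_z\quad\text{in }E.
\]
It suffices to prove the theorem along such a subsequence.

Take such a $z$ and a finite limit point $u$ of $(u_n(z))$. Passing to the
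limit in $\tau_{a_n(z)}\omega_z=\tau_{u_n(z)}\tau_{b_n(z)}\omega_z$ gives
$\omega_z=\tau_u\omega_z$ in $E$, so $u=0$ by injectivity of $\omega_z$. Hence
for $0<\eta<M$ the indicator of $\{\eta\le|u_n|\le M\}$ tends to zero a.e.,
and the measure of this set tends to zero. Since $(u_n)$ is tight, $u_n\to0$
in measure.
\end{proof}

For $q\in\Z$ and $t\in\R$ consider the increment
\[
\Delta(q,t)=f^{(q)}\circ T^f_t-f^{(q)}:X^f\to\R .
\]

\begin{wn}\label{wn:incr}
In the setting of Theorem~\ref{tw:key}, every real sequence $(t_n)$ satisfies
\[
\Delta(q_n,t_n)\circ S+\Delta(-q_n,-t_n)\to0\quad\text{in measure}.
\]
\end{wn}

\begin{proof}
By \eqref{eq:rev}, this function equals $u_n\circ T^f_{-t_n}-u_n$ a.e.
\end{proof}

The reader interested only in von Neumann flows can now go to
Section~\ref{sec:vn}.

\subsection{Finite sums and symmetry of limit distributions}\label{sub:fs}
To pass from Theorem~\ref{tw:key} to A), we need to know that limit
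distributions are the same for $\mu$ and for $\mu^f$. This is an instance of
Eagleson's principle \cite{Ea,Zw}, which is also used in \cite{FL04,FKL}. We
include the short proof.

\begin{lm}\label{lm:mix}
Let $(q^i_n)_n$, $1\le i\le m$, be rigidity sequences and let
$F_n=(f_0^{(q_n^i)})_{i=1}^m$. Suppose that $(F_n)_*\mu$ converges weakly to a
probability measure $P$ on $\R^m$. Then
\[
\int_{\{F_n\in C\}}h\,d\mu^f\to P(C)\int h\,d\mu^f
\]
for all $h\in L^1(\mu^f)$ and all Borel sets $C$ with $P(\partial C)=0$. In
particular, $(F_n)_*\mu^f\to P$.
\end{lm}

\begin{proof}
The coordinates of $F_n\circ T-F_n$ are $f\circ T^{q_n^i}-f$, and they tend to
zero in measure. So $(F_n,F_n\circ T)_*\mu$ tends to the copy of $P$ on the
diagonal. As $P(\partial C)=0$, the functions $v_n=\chi_C\circ F_n$ satisfy
$\|v_n\circ T-v_n\|_1\to0$. Every weak-$*$ limit point of $(v_n)$ in
$L^\infty(\mu)$ is thus $T$-invariant, hence equal to the constant $P(C)$. Now
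test $v_n$ against the function $x\mapsto\int_0^{f(x)}h(x,r)\,dr$.
\end{proof}

Fix $d\ge1$, and write $\mathbf 0=(0,\dots,0)$ and $\one=(1,\dots,1)$. On the
space
\[
V=\{s=(s_e)_{e\in\{0,1\}^d}:\ s_e\in\R,\ s_{\mathbf 0}=0\}
\]
define a linear involution by $\theta(s)_e=s_{\one}-s_{\one-e}$. Given numbers
$q_n^1,\dots,q_n^d$, put $q_n(e)=\sum_i e_iq_n^i$.

\begin{tw}\label{tw:fs}
Let $(q^i_n)_n$, $1\le i\le d$, be rigidity sequences and let
$F_n=(f_0^{(q_n(e))})_{e\in\{0,1\}^d}$. Suppose that $(F_n)_*\mu$ converges
weakly to a probability measure $Q$ on $V$. If $\theta_*Q\ne Q$, then $T^f$ is
not isomorphic to its inverse.
\end{tw}

\begin{proof}
Let $G_n=(-f_0^{(-q_n(e))})_e$. The cocycle identity gives
$(\theta\circ F_n)_e=f_0^{(q_n(e))}\circ T^{q_n(\one-e)}$, so
$G_n=\theta\circ F_n\circ T^{-q_n(\one)}$ and $(G_n)_*\mu\to\theta_*Q$. By
Lemma~\ref{lm:mix}, applied to $F_n$ and to $-G_n$,
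\[
(F_n)_*\mu^f\to Q\quad\text{and}\quad(G_n)_*\mu^f\to\theta_*Q .
\]
The coordinates of $F_n$ are tight. If $S$ is an isomorphism between $T^f$ and
its inverse, Theorem~\ref{tw:key} therefore gives $F_n\circ S-G_n\to0$ in
measure. As $S$ preserves $\mu^f$, the two limits coincide.
\end{proof}

This is the criterion A). In \cite{FKL} it is also assumed that $f\in L^2$,
that the sums $f_0^{(q_n^i)}$ are bounded in $L^2$, and that $f^{(k)}\ge ck$
a.e.\ for some $c>0$ and all large $k$. For $d=2$ and $q_n^1=q_n^2=q_n$, the
symmetry in question is the invariance of the limit distribution of
$(f_0^{(2q_n)},f_0^{(q_n)})$ under $(t,u)\mapsto(t,t-u)$.

\section{Von Neumann flows over irrational rotations}\label{sec:vn}
Now let $Tx=x+\alpha$ be an irrational rotation of $\T=\R/\Z$, with Lebesgue
measure $\mu$. Let $f$ be \emph{piecewise absolutely continuous}, that is,
absolutely continuous on each of the open arcs into which some points
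$\beta_1,\dots,\beta_K$ cut the circle. Then $f$ has bounded variation,
$f'\in L^1(\T)$, and the \emph{sum of jumps} of $f$ is
\[
\sigma=\sum_{i=1}^K\big(f(\beta_i-)-f(\beta_i+)\big)=\int_\T f'\,d\mu .
\]
The flow $T^f$ is a \emph{von Neumann flow} if $\sigma\ne0$. Put
$C_f=4K\sup f$.

\begin{lm}\label{lm:drift}
Let $q_n$ be integers with $q_n\alpha\equiv\vep_n \pmod 1$, where
$0\ne\vep_n\to0$. Then for all $\delta,\eta>0$,
\[
\limsup_{n\to\infty}\mu^f\big(|\Delta(q_n,\delta/\vep_n)-\delta\sigma|>\eta\big)
\le C_f\,\delta .
\]
\end{lm}

\begin{proof}
Put $N_n(z)=N(z,\delta/\vep_n)$ and $J_n=\{j\in\Z:|j\vep_n|\le2\delta\}$. Then
$|\vep_n|\,\#J_n\to4\delta$. By \eqref{eq:N}, $N_n\vep_n\to\delta$ pointwise,
so $\mu^f(N_n\notin J_n)\to0$. For $h\in L^1(\T)$ and $z=(x,r)$ let
\[
I_nh(z)=\int_0^{\vep_n}h^{(N_n(z))}(x+y)\,dy\quad\text{if }N_n(z)\in J_n,
\]
and $I_nh(z)=0$ otherwise. We claim that
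\begin{equation}\label{eq:In}
I_nh\to\delta\int_\T h\,d\mu\quad\text{in }L^1(\mu^f).
\end{equation}
For continuous $h$, the averages $h^{(k)}/k$ tend uniformly to $\int h\,d\mu$
as $|k|\to\infty$, so the convergence holds pointwise and boundedly. The
general case follows by density, because
$\|I_nh\|_1\le\sup f\cdot|\vep_n|\,\#J_n\cdot\|h\|_1$.

Let $B_n$ be the set of $(x,r)\in X^f$ such that, for some $j\in J_n$, the
closed arc of length $|\vep_n|$ from $T^jx$ to $T^jx+\vep_n$ contains one of
the points $\beta_i$. Then
\[
\mu^f(B_n)\le K\sup f\cdot|\vep_n|\,\#J_n\to C_f\,\delta .
\]
If $z\notin B_n$ and $N=N_n(z)\in J_n$, then \eqref{eq:flow} and
\eqref{eq:cocycle} give
\begin{align*}
\Delta(q_n,\delta/\vep_n)(z)&=f^{(q_n)}(T^Nx)-f^{(q_n)}(x)\\
&=f^{(N)}(x+\vep_n)-f^{(N)}(x)=I_nf'(z).
\end{align*}
It remains to apply \eqref{eq:In} to $h=f'$.
\end{proof}

\begin{tw}\label{tw:vn}
Let $T$ be any irrational rotation and let $f$ be a positive piecewise
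absolutely continuous function with non-zero sum of jumps. Then $T^f$ is not
isomorphic to its inverse. In particular, it is not reversible.
\end{tw}

\begin{proof}
Let $p_n/q_n$ be the continued fraction convergents of $\alpha$ and put
$\vep_n=q_n\alpha-p_n$. Since $\vep_n\to0$, $(q_n)$ is a rigidity sequence.
The Denjoy--Koksma inequality (see \cite{He}) states that
$|h^{(q_n)}-q_n\int h\,d\mu|\le\operatorname{Var}h$ for every $h$ of bounded
variation on $\T$. Thus $(f^{(q_n)}-q_n)$ is uniformly bounded.

Suppose that $S$ is an isomorphism between $T^f$ and its inverse. Fix
$0<\delta<1/(2C_f)$ and put $t_n=\delta/\vep_n$. Apply Lemma~\ref{lm:drift}
with $\eta=\delta|\sigma|/2$ to $(q_n,\vep_n)$ and to $(-q_n,-\vep_n)$. On a
set of measure at least $1-2C_f\delta-o(1)$, both $\Delta(q_n,t_n)\circ S$ and
$\Delta(-q_n,-t_n)$ lie within $\eta$ of the same number $\delta\sigma$. On
this set their sum has modulus at least $\delta|\sigma|>0$, which contradicts
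Corollary~\ref{wn:incr}.
\end{proof}

\begin{uw}
The argument of \cite{FKL} looks at the increment of $f^{(q_n)}$ after exactly
$q_n$ iterates of $T$. The drift is then $q_n\vep_n\sigma$, which has to be
small but not negligible. For this reason \cite[Theorem 4.6]{FKL} requires
$(q_n|\vep_n|)$ to have arbitrarily small positive limit points. That
condition fails when the partial quotients of $\alpha$ are bounded or tend to
infinity. It disappears here because the times $t_n$ in
Corollary~\ref{wn:incr} are arbitrary. Theorem~\ref{tw:vn} also contains the
separate result on affine roofs \cite[Proposition 4.7]{FKL}.
\end{uw}

\section{Self-joinings of higher orders}\label{sec:join}
The two propositions of \cite{FKL} behind A) have uses of their own, so we
prove them as well. The first describes the limits of off-diagonal
self-joinings of $T^f$. For indicator functions it is
\cite[Proposition 3.7]{FKL}, again without the additional assumptions on
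$f$.\footnote{The minus sign in the definition of $\Phi$ is absent from the
formula displayed in that proposition, but it is present in its proof.}

\begin{pr}\label{pr:limit}
Under the assumptions of Lemma~\ref{lm:mix}, for all Borel functions
$g_0,\dots,g_m:X^f\to[0,1]$,
\[
\int g_0\prod_{i=1}^m g_i\circ T^f_{q_n^i}\,d\mu^f\to\int\Phi\,dP,
\quad\text{where }\Phi(s)=\int g_0\prod_{i=1}^m g_i\circ T^f_{-s_i}\,d\mu^f .
\]
\end{pr}

\begin{proof}
Both sides are $1$-Lipschitz in each $g_i$ for the $L^1$ norm. Approximating
$g_i$ by $L\int_0^{1/L}g_i\circ T^f_t\,dt$, we may assume that every $g_i$ is
$L$-Lipschitz along orbits.

Let $C\subset\R^m$ be a cube of side $\eta$ with $P(\partial C)=0$, and let
$s\in C$. On $\{F_n\in C\}$ the time $q_n^i$ is within $\eta$ of
$f^{(q_n^i)}-s_i$. There the integrand on the left is within $mL\eta$ of
\[
H_n(z)=g_0(z)\prod_{i=1}^m(g_i\circ T^f_{-s_i})\big(T^f_{f^{(q_n^i)}(z)}z\big).
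\]
By Lemma~\ref{lm:return}, $H_n\to g_0\prod_i g_i\circ T^f_{-s_i}$ in $L^1$.
Lemma~\ref{lm:mix} now gives $\int_{\{F_n\in C\}}H_n\,d\mu^f\to P(C)\Phi(s)$,
which is within $mL\eta P(C)$ of $\int_C\Phi\,dP$. Sum over finitely many
disjoint such cubes of total $P$-measure at least $1-\eta$. The two sides then
differ by at most $(2mL+1)\eta+o(1)$, and $\eta$ is arbitrary.
\end{proof}

The second is \cite[Proposition 3.9]{FKL}. Here we only condense the original
symmetry argument. Let $(T_t)_{t\in\R}$ be an ergodic aperiodic flow on a
standard probability space $(Y,\nu)$. After removing an invariant null set, it
has no periodic points. With the notation of Section~\ref{sub:fs}, for
$s\in V$ let $\nu_s$ be the image of $\nu$ under $y\mapsto(T_{s_e}y)_e$.

\begin{pr}\label{pr:sym}
Suppose that for some real sequences $(q_n^i)_n$, $1\le i\le d$, and some
probability measure $Q$ on $V$,
\[
\nu_{(q_n(e))_e}\to\int_V\nu_{-s}\,dQ(s)
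\]
on all measurable rectangles. If the flow is isomorphic to its inverse, then
$\theta_*Q=Q$.
\end{pr}

\begin{proof}
Let $S$ satisfy \eqref{eq:rev} and put $R((y_e)_e)=(Sy_{\one-e})_e$. Since
$ST_{s_{\one-e}}=T_{\theta(s)_e}T_{-s_{\one}}S$ a.e., we have
$R_*\nu_s=\nu_{\theta(s)}$. The vector $(q_n(e))_e$ is fixed by $\theta$, so
$R$ preserves $\nu_{(q_n(e))_e}$. Preimages of rectangles under $R$ are
rectangles, so $R$ also preserves the limit. Hence
$\int\nu_{-s}\,d\theta_*Q(s)=\int\nu_{-s}\,dQ(s)$. These two measures are the
images of $\theta_*Q\otimes\nu$ and $Q\otimes\nu$ under the Borel map
$(s,y)\mapsto(T_{-s_e}y)_e$. This map is injective, hence a Borel isomorphism
onto its image, and therefore $\theta_*Q=Q$.
\end{proof}

\end{document}
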